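\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,cite}
\usepackage[title]{appendix}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ge}{\geqslant}
\newcommand{\Le}{\leqslant}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Law}{\mathrm{Law}}
\numberwithin{equation}{section}
\title{A short proof of the ergodicity and the sampling accuracy\\ of the Random Batch Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jin, Li, Ye and Zhou proved that a weakly interacting particle system (IPS) and its random batch version (RB--IPS) are geometrically ergodic, and that their invariant distributions lie within Wasserstein distance $C\sqrt{\tau/(p-1)+\tau^2}$. The constants are independent of the number of particles $N$, the time step $\tau$ and the batch size $p$. We give a short, self-contained proof, with the same contraction rate and the same threshold on the interaction. One auxiliary process, tied to the IPS by a linear feedback, replaces the finite-time strong error theorem and the uniform moment estimates. The proof also removes the term $\tau^2$, gives an explicit constant, and needs neither a growth condition on the drift nor second derivatives of the interaction.
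\end{abstract}

\section{Introduction}
\label{section:introduction}

Many sampling problems in physics and chemistry lead to an interacting particle system (IPS) of the form
\begin{equation}
	\d X_t^i = \big(b(X_t^i)+\gamma^i(X_t)\big)\d t+\sigma\d W_t^i,\qquad
	\gamma^i(x):=\frac1{N-1}\sum_{j\neq i}K(x^i-x^j),
	\label{IPS}
\end{equation}
for $i=1,\dots,N$. The drift $b$ and the interaction $K$ map $\R^d$ to $\R^d$, $\sigma>0$, and the $W^i$ are independent Wiener processes in $\R^d$. One evaluation of all the forces costs $O(N^2)$ operations.

The Random Batch Method of Jin, Li and Liu \cite{RBM} lowers this cost to $O(Np)$. Fix a time step $\tau>0$ and a divisor $p\Ge2$ of $N$, and put $t_n=n\tau$. Let $\D_0,\D_1,\dots$ be independent, uniformly distributed divisions of $\{1,\dots,N\}$ into batches of size $p$, independent of the noise and the initial value. Write $\C_n(i)$ for the set of the $p-1$ other indices in the batch of $\D_n$ that contains $i$. The random batch interacting particle system (RB--IPS) is given, for $t\in[t_n,t_{n+1})$, by
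\begin{equation}
	\d \tilde X_t^i = \big(b(\tilde X_t^i)+\tilde\gamma_t^i(\tilde X_t)\big)\d t+\sigma\d W_t^i,\qquad
	\tilde\gamma_t^i(x):=\frac1{p-1}\sum_{j\in\C_n(i)}K(x^i-x^j).
	\label{RB}
\end{equation}
To use \eqref{RB} as a sampler for the invariant distribution $\mu$ of \eqref{IPS}, one must answer two questions.
\begin{enumerate}
\item Does the law of $\tilde X_{n\tau}$ converge to a limit $\tilde\mu$, and how fast?
\item How far is $\tilde\mu$ from $\mu$?
\end{enumerate}
Jin, Li, Ye and Zhou \cite{JLYZ} answered both when $b$ is dissipative at large distances and $K$ is small. They showed that both systems contract at a rate independent of $N,\tau,p$. Their main theorem \cite[Theorem 3.3]{JLYZ} states that, in the normalized Wasserstein distance,
\begin{equation}
	\W_1(\mu,\tilde\mu)\Le C\sqrt{\frac{\tau}{p-1}+\tau^2},
	\label{original}
\end{equation}
with $C$ independent of $N,\tau,p$.

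Their contraction estimate comes from the reflection coupling of Lindvall and Rogers \cite{LR}, in the componentwise form due to Eberle \cite{Eberle}. To reach \eqref{original}, they combine it with uniform bounds on first and higher moments, an approximation of $\mu$ by laws with finite higher moments, and the finite-time strong error theorem of \cite{RBM_error}. That theorem in turn uses conditional moment and increment estimates, a second-order Taylor expansion of $K$, and a lemma on random sums. Ye and Zhou \cite{YZ} carried the same scheme over to the time-discrete method. Huang, Jin and Li \cite{HJL} used relative entropy to obtain first order in $\tau$, uniformly in time. They compare with the mean-field limit, at the price of an $O(N^{-1/2})$ term, and assume a log-Sobolev inequality and a globally Lipschitz drift, so their result does not contain \eqref{original}. We know of no proof of \eqref{original} that avoids the scheme of \cite{JLYZ}.

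The obstacle is that the force error $\tilde\gamma_t(x)-\gamma(x)$ has mean zero for fixed $x$, but not for $x=\tilde X_t$, which depends on the current division. It does have mean zero for $x=X_t$. We therefore evaluate the batch force along the IPS, and define
\begin{equation}
	\d Y_t^i=\big(b(Y_t^i)+\tilde\gamma_t^i(X_t)-\lambda(Y_t^i-X_t^i)\big)\d t+\sigma\d W_t^i,\qquad Y_0=X_0,
	\label{auxiliary}
\end{equation}
where $\lambda$ exceeds the one-sided Lipschitz constant of $b$. The proof then consists of two estimates.
\begin{enumerate}
\item \textbf{Stability (Lemma \ref{lemma:stability}).} A process that solves \eqref{RB} up to a drift error of mean size $\varepsilon$ stays within $O(\varepsilon)$ of the RB--IPS in law, apart from an exponentially decaying initial error. The case $\varepsilon=0$ is geometric ergodicity.
\item \textbf{Consistency (Lemma \ref{lemma:consistency}).} Given the path $X$, each $Y^i-X^i$ solves its own dissipative ODE with centered forcing. Hence it is $O(\sqrt{\tau/(p-1)})$ at all times.
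\end{enumerate}
Since $Y$ solves \eqref{RB} up to a drift error of the size of $Y-X$, we obtain in Theorem \ref{theorem:error}
\[
	\W_1(\mu,\tilde\mu)\Le C\sqrt{\frac{\tau}{p-1}}\qquad\text{for every }\tau>0,
\]
with an explicit $C$ and under weaker assumptions than those of \cite{JLYZ}.

The ingredients have precedents. The stability estimate is Eberle's argument, with his distance function and one additional term; reflection couplings of processes with different drifts appear in \cite{EZ,DEGZ,Suzuki}. Linear feedback is the basic device of generalized couplings \cite{HMS,KS}, and was applied to numerical schemes in \cite{HT}. In those works the feedback is paid for by a change of measure, whereas here it is paid for by the stability estimate. The force error along $X$ already occurs as one term in the analysis of \cite{RBM_error}. Our comparison with a solution that ignores the current division is akin to the resampling of the current batch in \cite{LW,HJL}. The simplification comes from combining these ideas through \eqref{auxiliary}.

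Section \ref{section:ergodicity} proves the stability estimate and the contractivity of both systems. Section \ref{section:error} constructs the invariant distributions, proves the consistency estimate, and bounds $\W_1(\mu,\tilde\mu)$. The distance function is constructed in the Appendix.

\section{Geometric Ergodicity of RB--IPS}
\label{section:ergodicity}

The IPS is the RB--IPS with $p=N$, so one argument covers both. We write $\nu p_t$ and $\nu\tilde p_t$ for the laws at time $t$ of \eqref{IPS} and \eqref{RB} started from $\nu$ at time $0$.

\subsection{Assumptions and distance function}

\begin{assumption}[drift]
\label{assumption:drift}
The drift $b$ is continuous, and
\begin{equation}
	(x-y)\cdot(b(x)-b(y))\Le-\frac{\sigma^2}2\kappa(|x-y|)\,|x-y|^2,\qquad x\neq y,
	\label{kappa}
\end{equation}
where $\kappa:(0,\infty)\to\R$ is continuous, bounded below, and $\liminf_{r\to\infty}\kappa(r)>0$.
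\end{assumption}

\begin{assumption}[interaction]
\label{assumption:interaction}
$|K(x)|\Le L_K$ and $|K(x)-K(y)|\Le L_K|x-y|$ for all $x,y\in\R^d$.
\end{assumption}

\begin{remark}
The estimate \eqref{original} is proved in \cite{JLYZ} under these assumptions and two more: $|\nabla^2K|\Le L_K$, and polynomial growth of $b$ and $\nabla b$.
\end{remark}

Let $\kappa^-=\max\{-\kappa,0\}$ and $\ell:=\frac{\sigma^2}2\sup\kappa^-$. Then \eqref{kappa} gives
\begin{equation}
	(x-y)\cdot(b(x)-b(y))\Le\ell|x-y|^2.
	\label{one_sided}
\end{equation}
On $\R^{Nd}$ we use the norm $\|x\|=\frac1N\sum_i|x^i|$. We have
$|\tilde\gamma_t^i(x)-\tilde\gamma_t^i(y)|\Le\frac{L_K}{p-1}\sum_{j\in\C_n(i)}(|x^i-y^i|+|x^j-y^j|)$, and each $j$ belongs to exactly $p-1$ of the sets $\C_n(i)$. Hence
\begin{equation}
	\|\tilde\gamma_t(x)-\tilde\gamma_t(y)\|\Le2L_K\|x-y\|.
	\label{Lipschitz}
\end{equation}

\begin{lemma}[distance]
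\label{lemma:distance}
Under Assumption \ref{assumption:drift}, there are constants $c_0,\varphi_0>0$ and a concave function $f\in C^2[0,\infty)$, all depending only on $\kappa$, such that
\begin{equation}
	f(0)=0,\qquad\frac{\varphi_0}4\Le f'(r)\Le1,\qquad
	f''(r)-\frac14r\kappa(r)f'(r)\Le-\frac{c_0}2f(r)
	\label{f}
\end{equation}
for all $r\Ge0$. Here $r\kappa(r)$ is read as $0$ at $r=0$.
\end{lemma}

The proof, in the Appendix, produces the same $f,c_0,\varphi_0$ as in \cite{JLYZ}. Only the properties listed in the lemma are used below. The contraction rate and the smallness condition are
\begin{equation}
	c:=\frac{c_0\sigma^2}2,\qquad L_K\Le\frac{c_0\varphi_0\sigma^2}{16}=\frac{c\varphi_0}8.
	\label{small}
\end{equation}

Let $\P_1$ be the set of probability distributions on $\R^{Nd}$ with finite first moment. Put $\rho(x,y)=\frac1N\sum_if(|x^i-y^i|)$ and
\[
	\W_1(\nu,\tilde\nu)=\inf\E\|U-V\|,\qquad \W_f(\nu,\tilde\nu)=\inf\E\rho(U,V),
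\]
where the infima run over all couplings $U\sim\nu$, $V\sim\tilde\nu$. A concave function with $f(0)=0$ is subadditive, and $f$ is strictly increasing, so $\rho$ and $\W_f$ are metrics. By \eqref{f},
\begin{equation}
	\frac{\varphi_0}4\|x-y\|\Le\rho(x,y)\Le\|x-y\|,\qquad
	\frac{\varphi_0}4\W_1\Le\W_f\Le\W_1.
	\label{equivalence}
\end{equation}
The infima are attained, and $\P_1$ is complete in either metric \cite[Theorems 4.1 and 6.18]{Villani}.

\subsection{Perturbed dynamics}

Fix $\nu,\tilde\nu\in\P_1$. Our probability space carries the following independent objects: a pair $(X_0,\tilde X_0)$ attaining $\W_f(\nu,\tilde\nu)$, the divisions $\{\D_n\}_{n\Ge0}$, and $N$ Wiener processes $\bar W^i=(W^i,w^i)$ in $\R^d\times\R$. The filtration $\mathcal F_t$ is generated, with the usual augmentation, by the initial pair, \emph{all} the divisions, and $\bar W$ up to time $t$.

Every equation in this paper is well posed by the following special case of \cite[Theorem 3.1.1]{PR}. Consider an It\^o equation with progressively measurable coefficients. Suppose that the drift is continuous and uniformly one-sided Lipschitz in $x$, and pathwise bounded on bounded sets of $(t,x)$. Suppose that the diffusion coefficient is bounded and uniformly Lipschitz in $x$. Then every $\mathcal F_0$-measurable initial value gives a unique global solution.

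\begin{lemma}[stability]
\label{lemma:stability}
Let Assumptions \ref{assumption:drift}, \ref{assumption:interaction} and condition \eqref{small} hold. Let $Y$ be a continuous adapted process with $Y_0=X_0$ and
\begin{equation}
	\d Y_t^i=\big(b(Y_t^i)+\tilde\gamma_t^i(Y_t)+\zeta_t^i\big)\d t+\sigma\d W_t^i,\qquad i=1,\dots,N,
	\label{perturbed}
\end{equation}
where $\zeta$ is progressively measurable and $\E\|\zeta_t\|\Le\varepsilon$ for all $t$. Then
\[
	\W_f(\Law(Y_t),\tilde\nu\tilde p_t)\Le e^{-ct}\W_f(\nu,\tilde\nu)+\frac\varepsilon c,\qquad t\Ge0.
\]
\end{lemma}

\begin{proof}
We reflect the noise in $\R^{d+1}$, which gives a smooth coupling and leaves $Y$ untouched. Fix $\delta>0$ and let $\tilde X$, started at $\tilde X_0$, solve
\begin{equation}
	\d\tilde X_t^i=\big(b(\tilde X_t^i)+\tilde\gamma_t^i(\tilde X_t)\big)\d t
	+\sigma P\big(I-2u_t^i(u_t^i)^{\mathrm T}\big)\d\bar W_t^i,\qquad
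	u_t^i=\frac{(Z_t^i,\delta)}{\sqrt{|Z_t^i|^2+\delta^2}}.
	\label{coupling}
\end{equation}
Here $Z=Y-\tilde X$, and $P:\R^{d+1}\to\R^d$ drops the last coordinate. The unit vector $u^i$ is a Lipschitz function of $Z^i$, so \eqref{coupling} is well posed. By L\'evy's characterization, the noise in \eqref{coupling} is an $\mathcal F_t$-Wiener process in $\R^{Nd}$. It is therefore independent of $\tilde X_0$ and the divisions, and $\tilde X_t\sim\tilde\nu\tilde p_t$.

Fix $i$ and omit the time index. Put $r=|Z^i|$, $\theta=r^2/(r^2+\delta^2)$, and $e=Z^i/r$, with $e=0$ when $r=0$. With the scalar Wiener process $\beta=\int u^i\cdot\d\bar W^i$, we have
\[
	\d Z^i=A\,\d t+\frac{2\sigma Z^i}{\sqrt{r^2+\delta^2}}\,\d\beta,\qquad
	A=b(Y^i)-b(\tilde X^i)+\tilde\gamma^i(Y)-\tilde\gamma^i(\tilde X)+\zeta^i.
\]
In It\^o's formula for $(r^2+\eta^2)^{1/2}$, the second-order term is $2\sigma^2\theta\eta^2(r^2+\eta^2)^{-3/2}\Le2\sigma^2\eta/\delta^2$. Letting $\eta\downarrow0$, dominated convergence gives $\d r=e\cdot A\,\d t+2\sigma\sqrt\theta\,\d\beta$. By \eqref{kappa} and $0\Le f'\Le1$, the drift of $f(r)$ is thus at most
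\[
	2\sigma^2\theta f''(r)-\frac{\sigma^2}2r\kappa(r)f'(r)
	+|\tilde\gamma^i(Y)-\tilde\gamma^i(\tilde X)|+|\zeta^i|.
\]
Split the second term with weights $\theta$ and $1-\theta$. By \eqref{f}, $f(r)\Le r$ and $(1-\theta)r\Le\delta$, the first two terms together are at most
\[
	-2c\theta f(r)+(1-\theta)\ell r\Le-2cf(r)+(2c+\ell)\delta.
\]

Now average over $i$ and write $\rho_t=\rho(Y_t,\tilde X_t)$. By \eqref{Lipschitz}, \eqref{small} and \eqref{equivalence}, the interaction contributes at most $2L_K\|Z_t\|\Le c\rho_t$. Hence
\[
	\d\rho_t\Le\big(-c\rho_t+\|\zeta_t\|+(2c+\ell)\delta\big)\d t+\d M_t,
\]
where $M$ is a stochastic integral with bounded integrand. Multiplying by $e^{ct}$, integrating and taking expectations, we get
\[
	\W_f(\Law(Y_t),\tilde\nu\tilde p_t)\Le\E\rho_t\Le e^{-ct}\W_f(\nu,\tilde\nu)+\frac{\varepsilon+(2c+\ell)\delta}c.
\]
The left side does not depend on $\delta$. Let $\delta\downarrow0$.
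\end{proof}

\subsection{Exact and random batch dynamics}

Taking $\zeta=0$ in Lemma \ref{lemma:stability} gives the contractivity of the RB--IPS. Taking also $p=N$ gives that of the IPS. These are Theorems 2.3 and 2.2 of \cite{JLYZ}.

\begin{theorem}[contractivity]
\label{theorem:contractivity}
Let Assumptions \ref{assumption:drift}, \ref{assumption:interaction} and condition \eqref{small} hold. For all $\nu,\tilde\nu\in\P_1$ and $t\Ge0$,
\[
	\W_f(\nu p_t,\tilde\nu p_t)\Le e^{-ct}\W_f(\nu,\tilde\nu),\qquad
	\W_f(\nu\tilde p_t,\tilde\nu\tilde p_t)\Le e^{-ct}\W_f(\nu,\tilde\nu).
\]
\end{theorem}

\section{Error Estimation of Invariant Distributions}
\label{section:error}

We first construct $\mu$ and $\tilde\mu$. We then show that the process \eqref{auxiliary} follows the IPS, and insert it into Lemma \ref{lemma:stability}.

\subsection{Characterization of invariant distributions}

As in \cite{Eberle,JLYZ}, existence follows from the Banach fixed point theorem.

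\begin{theorem}[existence]
\label{theorem:existence}
Let Assumptions \ref{assumption:drift}, \ref{assumption:interaction} and condition \eqref{small} hold. The process $\{X_t\}_{t\Ge0}$ and the Markov chain $\{\tilde X_{n\tau}\}_{n\Ge0}$ have unique invariant distributions $\mu$ and $\tilde\mu$ in $\P_1$. For every $\nu\in\P_1$,
\[
	\W_f(\nu p_t,\mu)\Le e^{-ct}\W_f(\nu,\mu),\qquad
	\W_f(\nu\tilde p_{n\tau},\tilde\mu)\Le e^{-cn\tau}\W_f(\nu,\tilde\mu).
\]
\end{theorem}

\begin{proof}
By \eqref{one_sided}, $x^i\cdot(b(x^i)+\tilde\gamma_t^i(x))\Le\ell|x^i|^2+(|b(0)|+L_K)|x^i|$. For $\tilde X_0=x$, It\^o's formula, stopping and Gronwall's inequality therefore give $\E|\tilde X_t|^2\Le C_{N,t}(1+|x|)^2$. So $\tilde p_t$, and likewise $p_t$, maps $\P_1$ into itself.

By Theorem \ref{theorem:contractivity}, $p_1$ and $\tilde p_\tau$ are strict contractions of the complete space $(\P_1,\W_f)$. Let $\mu$ and $\tilde\mu$ be their unique fixed points. Since $(\mu p_t)p_1=(\mu p_1)p_t=\mu p_t$, uniqueness gives $\mu p_t=\mu$ for every $t$. Also $\tilde p_{n\tau}=(\tilde p_\tau)^n$, so $\tilde\mu\tilde p_{n\tau}=\tilde\mu$. The two bounds now follow from Theorem \ref{theorem:contractivity}.
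\end{proof}

\subsection{Strong error estimation for the auxiliary process}

Write $\E_\D$ for the average over the divisions. We need the usual bound for sampling without replacement; compare \cite[Lemma 3.1]{RBM}.

\begin{lemma}[variance]
\label{lemma:variance}
Under Assumption \ref{assumption:interaction}, for fixed $x,i,t$, the force error $\chi=\tilde\gamma_t^i(x)-\gamma^i(x)$ satisfies $\E_\D\chi=0$ and $\E_\D|\chi|^2\Le L_K^2/(p-1)$.
\end{lemma}

\begin{proof}
For $j\neq i$ let $a_j=K(x^i-x^j)-\gamma^i(x)$. Then $\sum_ja_j=0$, $\sum_j|a_j|^2\Le(N-1)L_K^2$, and $\chi=\frac1{p-1}\sum_{j\in\C_n(i)}a_j$. The set $\C_n(i)$ contains a given index with probability $q_1=\frac{p-1}{N-1}$, and a given pair with a probability $q_2\Ge0$ that is the same for all pairs. Hence $\E_\D\chi=0$ and
\[
	(p-1)^2\,\E_\D|\chi|^2=(q_1-q_2)\sum_j|a_j|^2+q_2\Big|\sum_ja_j\Big|^2\Le(p-1)L_K^2.\qedhere
\]
\end{proof}

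\begin{lemma}[consistency]
\label{lemma:consistency}
Let Assumptions \ref{assumption:drift} and \ref{assumption:interaction} hold. Let $X$ solve \eqref{IPS}, and let $Y$ solve \eqref{auxiliary} with $\lambda=\ell+c$. Then for all $i$ and $t\Ge0$,
\[
	\E|Y_t^i-X_t^i|^2\Le\Delta^2,\qquad\Delta:=L_K\sqrt{\frac{\tau}{c(p-1)}}.
\]
\end{lemma}

\begin{proof}
The path $X$ is a function of $(X_0,W)$, so it is independent of the divisions. We fix this path and prove the bound for $\E_\D$. On a bounded time interval $\E_\D$ is a finite average, so it commutes with time derivatives.

The noise cancels in $\xi_t=Y_t^i-X_t^i$, which solves the ODE
\[
	\dot\xi_t=G_t(\xi_t)+\chi_t,\qquad\xi_0=0,
\]
with $G_t(z)=b(X_t^i+z)-b(X_t^i)-\lambda z$ and $\chi_t=\tilde\gamma_t^i(X_t)-\gamma^i(X_t)$. The continuous field $G$ does not involve the divisions, and by \eqref{one_sided},
\begin{equation}
	G_t(0)=0,\qquad(z-z')\cdot(G_t(z)-G_t(z'))\Le-c|z-z'|^2.
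	\label{dissipative}
\end{equation}

On $[t_n,t_{n+1})$, let $\bar\xi$ be the solution with the forcing switched off:
\[
	\dot{\bar\xi}_t=G_t(\bar\xi_t),\qquad\bar\xi_{t_n}=\xi_{t_n}.
\]
Then $\bar\xi_t$ depends only on $\D_0,\dots,\D_{n-1}$, while $\chi_t$ is centered and depends only on $\D_n$. Thus $\E_\D[\bar\xi_t\cdot\chi_t]=0$. By \eqref{dissipative}, $\frac12\frac{\d}{\d t}|\xi_t-\bar\xi_t|^2\Le|\chi_t|\,|\xi_t-\bar\xi_t|$, whence $|\xi_t-\bar\xi_t|\Le\int_{t_n}^t|\chi_s|\d s$. The Cauchy--Schwarz inequality and Lemma \ref{lemma:variance} now give
\[
	\E_\D[\xi_t\cdot\chi_t]=\E_\D[(\xi_t-\bar\xi_t)\cdot\chi_t]
	\Le\int_{t_n}^t\E_\D\big[|\chi_s|\,|\chi_t|\big]\d s\Le\frac{L_K^2\tau}{p-1}=c\Delta^2.
\]
Using \eqref{dissipative} with $z'=0$, we obtain on every interval $(t_n,t_{n+1})$
\[
	\frac12\frac{\d}{\d t}\E_\D|\xi_t|^2\Le-c\,\E_\D|\xi_t|^2+c\Delta^2.
\]
Since $\xi$ is continuous and $\xi_0=0$, it follows that $\E_\D|\xi_t|^2\Le\Delta^2$ for all $t$. Averaging over $X$ completes the proof.
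\end{proof}

\subsection{Estimate of \texorpdfstring{$\W_1(\mu,\tilde\mu)$}{the Wasserstein distance}}

\begin{theorem}[error]
\label{theorem:error}
Let Assumptions \ref{assumption:drift} and \ref{assumption:interaction} hold, with $L_K\Le c_0\varphi_0\sigma^2/16$. For all $\tau>0$, $\nu,\tilde\nu\in\P_1$ and $t\Ge0$,
\begin{equation}
	\W_f(\nu p_t,\tilde\nu\tilde p_t)\Le e^{-ct}\W_f(\nu,\tilde\nu)
	+\Big(3+\frac\ell c\Big)L_K\sqrt{\frac{\tau}{c(p-1)}}.
	\label{uniform}
\end{equation}
In particular, the invariant distributions of the IPS and the RB--IPS satisfy
\begin{equation}
	\W_1(\mu,\tilde\mu)\Le C\sqrt{\frac\tau{p-1}},\qquad
	C=\frac{4L_K}{\varphi_0\sqrt c}\Big(3+\frac\ell c\Big).
	\label{main}
\end{equation}
The constant $C$ depends only on $\kappa$, $\sigma$ and $L_K$.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be as in Lemma \ref{lemma:consistency}, with $X_0\sim\nu$. Equation \eqref{auxiliary} is \eqref{perturbed} with
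\[
	\zeta_t=\tilde\gamma_t(X_t)-\tilde\gamma_t(Y_t)-\lambda(Y_t-X_t).
\]
Lemma \ref{lemma:consistency} gives $\E\|Y_t-X_t\|\Le\Delta$. Since $2L_K\Le c\varphi_0/4\Le c$, the bound \eqref{Lipschitz} gives $\E\|\zeta_t\|\Le(2L_K+\lambda)\Delta\Le(2c+\ell)\Delta$. By the triangle inequality and Lemma \ref{lemma:stability},
\[
	\W_f(\nu p_t,\tilde\nu\tilde p_t)
	\Le\E\|X_t-Y_t\|+\W_f(\Law(Y_t),\tilde\nu\tilde p_t)
	\Le\Delta+e^{-ct}\W_f(\nu,\tilde\nu)+\frac{2c+\ell}c\Delta.
\]
This is \eqref{uniform}. For $\nu=\mu$, $\tilde\nu=\tilde\mu$ and $t=n\tau$, its left side equals $\W_f(\mu,\tilde\mu)$. Letting $n\to\infty$ and using \eqref{equivalence} gives \eqref{main}.
\end{proof}

\begin{remark}
The bound \eqref{main} implies \eqref{original} for all $N,\tau,p$. With $\nu=\mu$, the bound \eqref{uniform} also controls the sampling error of the RB--IPS at any finite time, from any initial law with a finite first moment. The order $\frac12$ in $\tau$ is that of \cite{JLYZ}, and we do not claim that it is optimal.
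\end{remark}

\begin{appendices}
\section{Construction of the distance function}

\begin{proof}[Proof of Lemma \ref{lemma:distance}]
The function is Eberle's \cite{Eberle}, with the $C^2$ modification made in \cite{JLYZ}. By Assumption \ref{assumption:drift}, the radii
\begin{align*}
	R_0&=\inf\{R>0:\kappa(r)\Ge0\text{ for all }r\Ge R\},\\
	R_1&=\inf\{R>R_0:\kappa(r)R(R-R_0)\Ge16\text{ for all }r\Ge R\}
\end{align*}
are finite. We have $\kappa(r)R_1(R_1-R_0)\Ge16$ for $r>R_1$, and in particular $R_1>R_0$. Set
\[
	\varphi(r)=\exp\Big(-\frac14\int_0^rs\kappa^-(s)\d s\Big),\quad
	\Phi(r)=\int_0^r\varphi(s)\d s,\quad
	\varphi_0=\varphi(R_0),\quad
	\frac1{c_0}=\int_0^{R_1}\frac{\Phi(s)}{\varphi(s)}\d s.
\]
On $[0,R_1]$ let $g(r)=1-\frac{c_0}2\int_0^r\Phi(s)/\varphi(s)\,\d s$, which decreases from $1$ to $\frac12$. For $r>R_1$ let $g(r)=\frac12-\frac{a(r-R_1)}{1+4a(r-R_1)}$, where $-a$ is the left derivative of $g$ at $R_1$. Define $f(r)=\int_0^r\varphi(s)g(s)\d s$.

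Both $\varphi$ and $g$ are $C^1$ and nonincreasing, with $\varphi_0\Le\varphi\Le1$ and $\frac14\Le g\Le1$. So $f$ is $C^2$ and concave, $\varphi_0/4\Le f'\Le1$, and $f\Le\Phi$. It remains to check the differential inequality in \eqref{f}.

For $r\Le R_1$,
\[
	f''-\frac14r\kappa f'\Le f''+\frac14r\kappa^-f'=\varphi g'=-\frac{c_0}2\Phi\Le-\frac{c_0}2f.
\]
For $r>R_1$, concavity gives $\Phi(s)\Ge f(s)\Ge sf(r)/r$ when $s\Le r$. Since $\varphi=\varphi_0$ on $[R_0,\infty)$,
\[
	\frac1{c_0}\Ge\frac{f(r)}{r\varphi_0}\int_{R_0}^{R_1}s\,\d s
	\Ge\frac{f(r)R_1(R_1-R_0)}{2r\varphi_0}\Ge\frac{8f(r)}{r\kappa(r)\varphi_0}.
\]
Hence $\frac14r\kappa f'\Ge\frac1{16}r\kappa\varphi_0\Ge\frac{c_0}2f$. Together with $f''\Le0$, this proves the inequality.
\end{proof}
\end{appendices}

\end{document}
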